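\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\PP{\mathbf{P}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}}
\def\supp{\mathop{\rm supp}}
\def\dist{\mathop{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{obs}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Extension in the Lelong class]{Extension of plurisubharmonic functions of logarithmic growth from transcendental varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

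\begin{document}

\begin{abstract}
Coman, Guedj and Zeriahi asked whether every subharmonic function in the Lelong class of the curve $e^x+e^y=1$ is the restriction of a function in the Lelong class of $\CC^2$. We prove that it is. More generally, extension without loss of growth is possible from every analytic subvariety of $\CC^n$ which is complete pluripolar in $\PP^n$, and this condition holds when the tangent cone at infinity contains no complex line. For smooth connected transcendental plane curves we show that the condition is also necessary, and that it amounts to an $L^1$ Liouville theorem for the Fubini--Study area. Finally, we prove the extension theorem for every connected component of the preimage of a smooth algebraic curve under the exponential map of $(\CC^{\times})^n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{} Let $X$ be a closed analytic subvariety of $\CC^n$. Its \emph{Lelong class} $\LL(X)$ consists of the plurisubharmonic (psh) functions $u$ on $X$ such that
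\begin{align*}
u(z)\le \log^+|z|+O(1).
\end{align*}
We say that $X$ has the \emph{extension property} if
\begin{align*}
\LL(X)=\LL(\CC^n)|_X.
\end{align*}

Psh functions on $X$ always extend to $\CC^n$ (Sadullaev \cite{sadullaev82}, Col\c{t}oiu \cite{coltoiu91}). Coman, Guedj and Zeriahi \cite{CGZ13} proved that a function in $\LL(X)$ has, for each $c>1$, a psh extension bounded above by $c\log^+|z|+O(1)$. They also studied the value $c=1$ for algebraic $X$. It cannot be reached in general, but it can when the projective closure of $X$ is locally irreducible at its points at infinity. Their proof goes through an extension theorem on this projective closure, which is not available when $X$ is transcendental.

The simplest test case is the curve
\begin{align}\label{demailly}
X_0=\{(x,y)\in\CC^2\mid e^x+e^y=1\}.
\end{align}
Demailly \cite{demailly79} showed that a holomorphic function of polynomial growth on $X_0$ is the restriction of a polynomial of the same degree. This led to the following problem in \cite{CGZ13}.

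\begin{question}[Coman--Guedj--Zeriahi]
Does $X_0$ have the extension property?
\end{question}

The algebraic case might suggest a negative answer. The curve $X_0$ contains infinitely many sheets, asymptotic to half-planes in the parallel lines $y=2\pi ik$, and they all tend to the same point at infinity. A union of two parallel lines already fails to have the extension property.

\subsection{} We prove that the answer is positive (Corollary \ref{answer}). It follows from two results which hold in every dimension and allow arbitrary singularities.

Let $\omega$ be the Fubini--Study form on $\PP^n$. We say that $X$ is \emph{complete pluripolar in $\PP^n$} if
\begin{align*}
X=\{p\in\PP^n\mid \rho(p)=-\infty\}
\end{align*}
for some $\omega$-psh function $\rho$ on $\PP^n$. Note that $\rho$ is required to be finite at every point at infinity, including the limit points of $X$. The two results are:
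\begin{enumerate}
\item if $X$ is complete pluripolar in $\PP^n$, then $X$ has the extension property (Theorem \ref{extension});
\item if the cone of limit directions of $X$ at infinity contains no complex line, then $X$ is complete pluripolar in $\PP^n$ (Theorem \ref{cone}).
\end{enumerate}
The curve $X_0$ satisfies the hypothesis of (2), essentially because its sheets are asymptotic to half-planes and not to whole lines. No algebraic variety of positive dimension satisfies the hypothesis of (1).

\subsection{} For curves we obtain a necessary and sufficient condition. Let $X\subset\CC^2$ be a smooth connected curve which is not algebraic. We show in Theorem \ref{curves} that the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is complete pluripolar in $\PP^2$;
\item there is no subharmonic function $g\ge 0$ on $X$ such that
\begin{align*}
0<\int_X dd^cg<\infty\quad\text{and}\quad\int_X g\,\omega<\infty;
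\end{align*}
\item $X$ has the extension property.
\end{enumerate}
For instance, the curve $x(e^y-1)=1$ does not have the extension property.

The equivalence of (i) and (ii) holds for smooth connected curves in any $\CC^n$. We use it to treat curves whose limit directions do contain complex lines: if $Y\subset(\CC^{\times})^n$ is any smooth algebraic curve, then every connected component of $\exp^{-1}(Y)$ has the extension property (Theorem \ref{expcurves}). The same statement for surfaces is false (Example \ref{product}).

\subsection{} Several of our tools have classical models. Gluing psh functions by taking maxima near a subvariety is the usual way of extending them, as in \cite{sadullaev82} and \cite{CGZ13}. Lemma \ref{separation} is a variant of standard criteria for complete pluripolarity (cf. \cite{zeriahi89}). The use of the Hahn--Banach theorem in Section \ref{sectioncurves} is of the kind found in Duval--Sibony \cite{DS95}.

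Whether a transcendental curve remains complete pluripolar across its singular set has been studied for graphs of holomorphic functions. Wiegerinck \cite{wiegerinck00} proved that the graph of $e^{-1/z}$ is complete pluripolar in $\CC^2$, and Edigarian and Wiegerinck \cite{EW03} treated functions with polar singularities by means of thinness. The equivalence of (i) and (ii) above is a statement of the same nature along the hyperplane at infinity. Our proofs do not use these works.

\subsection{Terminology and notations}

\subsubsection{} Subvarieties of $\CC^n$ are closed, analytic, non-empty and different from $\CC^n$. We write $H=\PP^n\smallsetminus\CC^n$, and $\partial X\subset H$ for the set of limit points of $X$ at infinity. A function on $X$ is psh if it is locally the restriction of a psh function on an open subset of $\CC^n$, and is not identically $-\infty$. Constants denoted by $C$ may change from line to line.

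\subsubsection{} We put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$ and
\begin{align*}
\phi=\tfrac12\log(1+|z|^2),\qquad \omega=dd^c\phi,\qquad \gamma=d\phi\wedge d^c\phi.
\end{align*}
Applying $dd^c$ to $e^{2\phi}$, we get
\begin{align}\label{euclid}
dd^c|z|^2=(1+|z|^2)(2\omega+4\gamma).
\end{align}
A function is $\eps\omega$-psh if its sum with a local potential of $\eps\omega$ is psh. The map $U\mapsto U-\phi$ identifies $\LL(\CC^n)$ with the set of $\omega$-psh functions on $\PP^n$.

\subsubsection{}\label{facts} We shall use the following known results.
\begin{enumerate}[(A)]
\item Every function in $\LL(X)$ is the restriction of a psh function on $\CC^n$ (\cite{sadullaev82}, \cite{coltoiu91}, \cite{CGZ13} Theorem A). We need no information on its growth.
\item Every $\omega$-psh function on $\PP^n$ is the limit of a decreasing sequence of smooth $\omega$-psh functions (see \cite{BK07}).
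\item Let $X\subset\CC^2$ be a curve. If $X$ has finite $\omega$-area in a neighborhood of one point of $H$, then $X$ is algebraic. Indeed, its closure is analytic near that point by Bishop's theorem \cite{bishop64}, hence near every point of $H$ by the Thullen--Remmert--Stein theorem \cite{RS53}, and Chow's theorem applies.
\end{enumerate}
We also use Dini's lemma in the following form: if continuous functions $f_k$ on a compact set decrease to a limit which is everywhere smaller than a continuous function $f$, then $f_k<f$ for large $k$.

\section{Complete pluripolarity and the extension property}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{extension}
Let $X$ be a subvariety of $\CC^n$ which is complete pluripolar in $\PP^n$. Then $\LL(X)=\LL(\CC^n)|_X$.
\end{theorem}

We shall start from a large constant on $\PP^n$ and lower it on larger and larger compact subsets of $X$, keeping it above the given function on all of $X$.

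\subsection{Auxiliary lemmas}

\begin{lemma}\label{separation}
For a subvariety $X$ of $\CC^n$, the following are equivalent.
\begin{enumerate}
\item $X$ is complete pluripolar in $\PP^n$.
\item For all compact sets $K\subset X$ and $F\subset\PP^n\smallsetminus X$, and every $\eps>0$, there is a continuous $\eps\omega$-psh function $\rho:\PP^n\to(-\infty,0]$ such that $\rho\le-1$ on $K$ and $\rho>-\eps$ on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and write $X=\{\rho_0=-\infty\}$ with $\rho_0<0$. By (B), there are smooth $\omega$-psh functions $\rho_j\le0$ decreasing to $\rho_0$. Given $p\in F$, choose $0<c\le\eps$ with $c\rho_0(p)>-\eps$, and then $j$ so large that $c\rho_j\le-1$ on $K$. We have $c\rho_j>-\eps$ on a neighborhood of $p$. Finitely many of these neighborhoods cover $F$, and the maximum of the corresponding functions satisfies (2).

Assume (2). Both $X$ and $\PP^n\smallsetminus X=H\cup(\CC^n\smallsetminus X)$ are increasing unions of compact sets, say $K_j$ and $F_j$, $j\ge1$. Let $\rho_j$ be given by (2) for $(K_j,F_j,2^{-j})$. The sum $\sum_j\rho_j$ is $-\infty$ on $X$ and finite elsewhere. It is $\omega$-psh, as a decreasing limit of $\omega$-psh functions.
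\end{proof}

\begin{lemma}\label{lowering}
Let $X$ be complete pluripolar in $\PP^n$, let $\psi$ be an $\omega$-psh function on $\CC^n$, and let $\Phi$ be a smooth $\omega$-psh function on $\PP^n$ with $\sup_X(\psi-\Phi)<0$. Let $K\subset X$ be compact, let $f$ be a continuous function on $K$ with $\psi<f$, and let $\eps>0$. Then there is a smooth $\omega$-psh function $\Phi'$ on $\PP^n$ such that
\begin{align*}
\Phi'<\Phi+\eps\ \text{ on }\PP^n,\qquad \Phi'<f\ \text{ on }K,\qquad \sup_X(\psi-\Phi')<0.
\end{align*}
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\psi\le\Phi-2\delta$ on $X$. Choose $t\in(0,1)$ so small that $\Phi_1=(1-t)\Phi$ satisfies $|\Phi_1-\Phi|<\min(\delta,\eps)$. Then
\begin{align*}
\Omega=\{z\in\CC^n\mid\psi(z)<\Phi_1(z)-\delta\}
\end{align*}
is an open set containing $X$. Let $M\ge1$ be such that $\Phi_1-M<f$ on $K$. We apply Lemma \ref{separation} to $K$, to $F=\PP^n\smallsetminus\Omega$, and to the number $\min(t,\delta)/M$. With the resulting $\rho$, the function $\Phi_1+M\rho$ is $\omega$-psh. Put
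\begin{align*}
\Psi=\begin{cases}
\max(\Phi_1+M\rho,\psi)&\text{on }\Omega,\\
\Phi_1+M\rho&\text{on }\{M\rho>-\delta\}.
\end{cases}
\end{align*}
These two open sets cover $\PP^n$. On their intersection $\psi<\Phi_1-\delta<\Phi_1+M\rho$, so the two definitions agree and $\Psi$ is $\omega$-psh on $\PP^n$. Moreover, $\Psi\le\Phi_1<\Phi+\eps$ on $\PP^n$, $\Psi<f$ on $K$, and $\Psi\ge\psi$ on $X$.

Let $\Psi_k$ be smooth $\omega$-psh functions decreasing to $\Psi$. By Dini's lemma, $\Phi'=\Psi_k+1/k$ has the required properties when $k$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{extension}}

Let $u\in\LL(X)$. By (A), we may extend $u$ to a psh function $\tilde u$ on $\CC^n$. The function $\psi=\tilde u-\phi$ is $\omega$-psh on $\CC^n$ and bounded above on $X$. Since it is upper semicontinuous, there are continuous functions $f_j>\psi$ on $X$ which decrease to $\psi|_X$. Put $K_j=X\cap\{|z|\le j\}$.

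Let $\Phi_0$ be a constant larger than $\sup_X\psi$. Lemma \ref{lowering} gives inductively smooth $\omega$-psh functions $\Phi_j$ on $\PP^n$ such that
\begin{align*}
\Phi_j<\Phi_{j-1}+2^{-j}\ \text{ on }\PP^n,\qquad \Phi_j<f_j\ \text{ on }K_j,\qquad \sup_X(\psi-\Phi_j)<0.
\end{align*}
The sequence $\Phi_j+2^{-j}$ is decreasing, and its limit $\Phi$ coincides with $\psi$ on $X$. In particular $\Phi\not\equiv-\infty$, so that $\Phi$ is $\omega$-psh. The function $\Phi+\phi$ belongs to $\LL(\CC^n)$ and extends $u$. \qed

\section{Varieties without complex lines at infinity}

Let $S$ be the unit sphere of $\CC^n$. The \emph{set of limit directions} of $X$ is the compact set $X_\infty\subset S$ of limits of sequences $z_k/|z_k|$, with $z_k\in X$ and $|z_k|\to\infty$. A \emph{Hopf circle} is the intersection of $S$ with a complex line through the origin.

\begin{theorem}\label{cone}
Let $X$ be a subvariety of $\CC^n$ such that $X_\infty$ contains no Hopf circle. Then $X$ is complete pluripolar in $\PP^n$. In particular, $X$ has the extension property.
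\end{theorem}

\begin{coro}\label{answer}
The curve $X_0=\{e^x+e^y=1\}$ satisfies $\LL(X_0)=\LL(\CC^2)|_{X_0}$.
\end{coro}

\subsection{Cut-off functions}

We first reduce complete pluripolarity to an inequality which need only be checked at the points of $X$.

\begin{prop}\label{cutoff}
Let $X$ be a subvariety of $\CC^n$. Assume that, for every compact set $K\subset X$ and every $\eps>0$, there is a real function $\chi\in C_c^\infty(\CC^n)$ such that
\begin{enumerate}
\item $\chi<\eps$ on $X$ and $\chi\le-1$ on $K$;
\item the form $dd^c\chi+\eps\omega$ is positive definite on $T_z\CC^n$ for every $z\in X$.
\end{enumerate}
Then $X$ is complete pluripolar in $\PP^n$.
\end{prop}

\begin{proof}
Let $K$, $F$ and $\eps$ be as in Lemma \ref{separation}. Take $\chi$ as in the statement and extend it by zero to $\PP^n$. The set
\begin{align*}
W=\{\chi<\eps,\ dd^c\chi+\eps\omega>0\}\smallsetminus(F\cap\supp\chi)
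\end{align*}
is open and contains $X\cup H$. Hence $E=\PP^n\smallsetminus W$ is a compact subset of $\CC^n\smallsetminus X$.

Since $\CC^n$ is Stein, there is a non-zero entire map $G=\sum_\alpha a_\alpha z^\alpha:\CC^n\to\CC^l$ which vanishes on $X$ and has no zero on $E$. We normalize it by $\sum_\alpha|a_\alpha|=1$. Let $P_j$ be its Taylor polynomial of degree $j$, and put
\begin{align*}
v_j=\frac1j\log|P_j|-\phi.
\end{align*}
For large $j$, this defines an $\omega$-psh function on $\PP^n$, continuous as a map to $[-\infty,0]$. We have $v_j\to-\phi$ uniformly on $E$. As $G$ is entire and vanishes on $K$, we also have $\sup_K|P_j|^{1/j}\to0$. Choose $0<c\le\eps$ with $c\phi<\eps$ on $E$. For large $j$, the function $v=cv_j$ then satisfies $v>-\eps$ on $E$ and $v\le-1$ on $K$.

Now put
\begin{align*}
\rho=\begin{cases}
\max(v,\chi-2\eps)&\text{on }W,\\
v&\text{on }\{v>-\eps\}.
\end{cases}
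\end{align*}
The two open sets cover $\PP^n$, and the definitions agree on their intersection because $\chi-2\eps<-\eps$ on $W$. Thus $\rho$ is a finite continuous $\eps\omega$-psh function, with $\rho\le0$ everywhere and $\rho\le-1$ on $K$. On $F\cap E$ we have $\rho>-\eps$. On $F\cap W$ we have $\chi=0$, hence $\rho\ge-2\eps$. This is condition (2) of Lemma \ref{separation}, with $3\eps$ in place of $\eps$.
\end{proof}

\subsection{Homogeneous functions}

We identify functions on $S$ with functions on $\CC^n\smallsetminus\{0\}$ which are invariant under positive dilations. For $h\in C^\infty(S)$, let $\bar h$ be the average of $h$ along Hopf circles, and put
\begin{align*}
Dh(z)=\frac{d}{d\theta}h(e^{i\theta}z)\Big|_{\theta=0},\qquad Ih(z)=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)h(e^{i\theta}z)\,d\theta.
\end{align*}
An integration by parts gives $DIh=h-\bar h$. Since $Ih$ has average zero,
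\begin{align}\label{primitive}
D^2I^2h=h-\bar h.
\end{align}

\begin{lemma}\label{levi}
Let $h\in C^\infty(S)$ be real and $\tau>0$. There is a constant $C$ such that, on $\{|z|\ge1\}$,
\begin{align*}
dh\wedge d^ch\le C(\omega+\gamma)\quad\text{and}\quad \pm\left(dd^ch-(D^2h)\gamma\right)\le\tau\gamma+C\omega.
\end{align*}
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{euclid}), since the gradient of $h$ is $O(1/|z|)$.

Put $s=\log|z|$, $\omega_0=dd^cs$ and $\gamma_0=ds\wedge d^cs$. Up to a common constant and the factor $|z|^{-2}$, the forms $\gamma_0$ and $\omega_0$ measure the squared lengths of the components of a vector along $\CC z$ and orthogonally to $\CC z$. The form $Q=dd^ch-(D^2h)\gamma_0$ is invariant under dilations. It vanishes on every complex line through the origin, because on such a line $h$ depends only on the angle. Bounding the mixed terms by the Cauchy--Schwarz inequality, we get $\pm Q\le\tau\gamma_0+C\omega_0$.

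Finally, with $q=|z|^2/(1+|z|^2)$, we have $\omega=q\omega_0+2q(1-q)\gamma_0$ and $\gamma=q^2\gamma_0$. For $|z|\ge1$, this gives $\omega_0\le2\omega$ and $0\le\gamma_0-\gamma\le2\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{cone} and of Corollary \ref{answer}}

\begin{proof}[Proof of Theorem \ref{cone}]
By compactness, there is a smooth function $a\ge0$ on $S$ which vanishes near $X_\infty$ and does not vanish identically on any Hopf circle. The function $b=1-a/\bar a$ has average zero and equals $1$ near $X_\infty$. By (\ref{primitive}), $h=I^2b$ satisfies $D^2h=1$ near $X_\infty$. Lemma \ref{levi} therefore gives
\begin{align}\label{radialpositivity}
dd^ch\ge\tfrac12\gamma-C\omega\quad\text{at every }z\in X\text{ with }|z|\text{ large}.
\end{align}

Fix three smooth functions on $\RR$:
\begin{itemize}
\item $\alpha\le0$, equal to $-2$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$;
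\item $\kappa\ge0$, equal to $1$ on $[2,3]$ and supported in $[1,4]$;
\item $\lambda$ convex, with $\lambda''\ge1$ on $[1,4]$ and $\lambda=0$ on $[5,\infty)$.
\end{itemize}
Write $\alpha_N=\alpha(\phi/N)$, and define $\kappa_N$ and $\lambda_N$ in the same way. Let $\mathbf 1_N$ be the characteristic function of $\{N\le\phi\le4N\}$, and put $A=2\sup|\alpha''|$. For large $N$, the following inequalities between forms on $\CC^n$ hold at every point of $X$:
\begin{align*}
dd^c\alpha_N&\ge-\frac{A}{2N^2}\kappa_N\gamma-\frac CN\omega,\\
dd^c(\kappa_Nh)&\ge\frac12\kappa_N\gamma-\frac BN\mathbf 1_N\gamma-C\omega,\\
dd^c\lambda_N&\ge\frac1{N^2}\mathbf 1_N\gamma-\frac CN\omega.
\end{align*}
Here $B$ and $C$ do not depend on $N$. The first and third inequalities come from the chain rule. The second comes from (\ref{radialpositivity}) and Lemma \ref{levi}, since every term in which $\kappa_N$ is differentiated is bounded by a constant times $N^{-1}\mathbf 1_N(\omega+\gamma)$.

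Consider the compactly supported smooth function
\begin{align*}
\chi_N=\alpha_N+\frac A{N^2}\kappa_Nh+\frac{AB}N\lambda_N.
\end{align*}
When we add the three inequalities with these coefficients, the terms in $\gamma$ cancel. Thus $dd^c\chi_N\ge-(C/N)\omega$ at every point of $X$. Moreover, $\chi_N\le C/N$ everywhere, and $\chi_N\le-2+C/N$ on $\{\phi\le2N\}$. We conclude by Proposition \ref{cutoff} and Theorem \ref{extension}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
If $e^x+e^y=1$, the two largest of the numbers $\Re x$, $\Re y$, $0$ differ by at most $\log2$. Hence the real part of a limit direction of $X_0$ lies on one of the three half-lines spanned by $(-1,0)$, $(0,-1)$ and $(1,1)$. No two of these are opposite. On the other hand, every Hopf circle contains two opposite points with non-zero real part. Thus Theorem \ref{cone} applies.
\end{proof}

\begin{obs}
The same argument applies to $X=\exp^{-1}(Y)$, for an algebraic subvariety $Y\subset(\CC^\times)^n$ of any dimension, provided that the amoeba of $Y$ has no two opposite limit directions.
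\end{obs}

\section{Analytic curves and an $L^1$ Liouville property}\label{sectioncurves}

In this section, $X$ is a smooth connected curve in $\CC^n$.

\begin{defi}
A \emph{weight} on $X$ is a subharmonic function $g\ge0$ on $X$ such that
\begin{align*}
0<\int_Xdd^cg<\infty\quad\text{and}\quad\int_Xg\,\omega<\infty.
\end{align*}
\end{defi}

\begin{theorem}\label{curves}
Consider the following conditions:
\begin{enumerate}[(i)]
\item $X$ is complete pluripolar in $\PP^n$;
\item there is no weight on $X$;
\item $X$ has the extension property.
\end{enumerate}
Then {\rm (i)} and {\rm (ii)} are equivalent, and they imply {\rm (iii)}. If $n=2$ and $X$ is not algebraic, the three conditions are equivalent.
\end{theorem}

\begin{ex}
The curve $x(e^y-1)=1$ is smooth and transcendental, and is parametrized by $y\in\CC\smallsetminus2\pi i\ZZ$. In this coordinate, $\omega$ extends smoothly across $y=0$. It follows that $g=\log^+(1/|y|)$ is a weight, so this curve does not have the extension property.
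\end{ex}

\subsection{Properties of weights}

Let $g$ be a weight on $X$. We put $\mu=dd^cg$ and $m=\mu(X)$.

\begin{lemma}\label{moment}
For every $\kappa\in C_c^\infty(\RR)$,
\begin{align*}
\lim_{N\to\infty}\frac1{N^2}\int_X\kappa(\phi/N)\,g\,\gamma=m\int_0^\infty s\kappa(s)\,ds.
\end{align*}
In particular, $\int_{X\cap\{\phi\le N\}}g\,\gamma=O(N^2)$.
\end{lemma}

\begin{proof}
Put $\lambda(t)=\int_t^\infty(s-t)\kappa(s)\,ds$, so that $\lambda''=\kappa$. The function $\lambda(\phi/N)$ has compact support in $X$, hence
\begin{align*}
\int_X\lambda(\phi/N)\,d\mu=\frac1{N^2}\int_X\kappa(\phi/N)\,g\,\gamma+\frac1N\int_X\lambda'(\phi/N)\,g\,\omega.
\end{align*}
The left-hand side tends to $m\lambda(0)$, and the last term tends to $0$.
\end{proof}

The next lemma shows that a weight ties the values of an $\omega$-psh function on $X$ to its values at infinity.

\begin{lemma}\label{jensen}
For every $\omega$-psh function $\Phi$ on $\PP^n$,
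\begin{align*}
\int_X\Phi\,d\mu\ge m\inf_{\partial X}\Phi-\int_Xg\,\omega.
\end{align*}
\end{lemma}

\begin{proof}
We claim that every $f\in C^\infty(\PP^n)$ which is positive on $\partial X$ satisfies
\begin{align}\label{stokes}
\int_Xf\,d\mu\ge\int_Xg\,dd^cf.
\end{align}
Such an $f$ is positive on $X$ outside a compact set, and equality holds in (\ref{stokes}) for functions with compact support in $\CC^n$. After adding one of these, we may assume that $f\ge0$ on $X$.

Let $\lambda$ be smooth and convex, with $\lambda(0)=1$ and $\lambda=0$ on $[1,\infty)$. Put $\lambda_N=\lambda(\phi/N)$. Then
\begin{align*}
\int_X\lambda_Nf\,d\mu=\int_X\lambda_Ng\,dd^cf+\int_Xfg\,dd^c\lambda_N+2\int_Xg\,df\wedge d^c\lambda_N.
\end{align*}
By convexity, $dd^c\lambda_N\ge-(C/N)\omega$, so the second term on the right is at least $-C/N$. In the third term, the contribution of $\{\phi\le r\}$ tends to $0$ for each fixed $r$. Since $df\wedge d^cf\le C\omega$, the remaining contribution is bounded in absolute value by
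\begin{align*}
\frac CN\left(\int_{X\cap\{\phi>r\}}g\,\omega\right)^{1/2}\left(\int_{X\cap\{\phi\le N\}}g\,\gamma\right)^{1/2}.
\end{align*}
By Lemma \ref{moment}, this is small for large $r$, uniformly in $N\ge1$. Letting $N\to\infty$, we obtain (\ref{stokes}).

There is nothing more to prove if $\inf_{\partial X}\Phi=-\infty$. Otherwise, let $c<\inf_{\partial X}\Phi$, and let $\Phi_k$ be smooth $\omega$-psh functions decreasing to $\Phi$. Applied to $f=\Phi_k-c$, inequality (\ref{stokes}) gives $\int_X\Phi_k\,d\mu\ge mc-\int_Xg\,\omega$. We conclude by monotone convergence.
\end{proof}

\subsection{Construction of test functions}

\begin{lemma}\label{test}
Let $K\subset X$ be a closed coordinate disc and $M>0$. There is a continuous $\omega$-subharmonic function $\psi:X\to[-M,0]$ such that $\psi=-M$ on $K$ and $\int_X|\psi|\,\omega<\infty$.
\end{lemma}

\begin{proof}
Let $\Omega_1\subset\Omega_2\subset\cdots$ be an exhaustion of $X$ by relatively compact, smoothly bounded domains containing $K$. Let $v_j$ be the solution of the Dirichlet problem
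\begin{align*}
dd^cv_j=\frac1Mv_j\,\omega\ \text{ on }\Omega_j\smallsetminus K,\qquad v_j=1\ \text{ on }\partial K,\qquad v_j=0\ \text{ on }\partial\Omega_j,
\end{align*}
where boundaries are taken in $X$. By the maximum principle, $0\le v_j\le v_{j+1}\le1$ on $\Omega_j\smallsetminus K$. Comparing normal derivatives, we get
\begin{align*}
\frac1M\int_{\Omega_j\smallsetminus K}v_j\,\omega=\int_{\partial\Omega_j}d^cv_j-\int_{\partial K}d^cv_j\le-\int_{\partial K}d^cv_1.
\end{align*}
Let $v$ be the limit of the $v_j$, extended by $1$ on $K$. It is $\omega$-integrable and satisfies the same equation on $X\smallsetminus K$. It is continuous along $\partial K$, since $v_1\le v\le1$ there.

Put $\psi=-Mv$. On $X\smallsetminus K$ we have $dd^c\psi=-v\,\omega\ge-\omega$. At a point of $K$, the function $\psi$ attains its minimum, so that $\psi+\phi$ satisfies the sub-mean value inequality. Thus $\psi$ is $\omega$-subharmonic.
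\end{proof}

\subsection{Proof of Theorem \ref{curves}}

The implication (i) $\Rightarrow$ (iii) is Theorem \ref{extension}. We prove the other ones separately.

\begin{proof}[Proof that {\rm (i)} implies {\rm (ii)}]
Assume (i), and suppose that $g$ is a weight. Choose a compact set $K\subset X$ with $\mu(K)>0$, and let $\rho$ be given by Lemma \ref{separation} for $(K,H,\eps)$. Applying Lemma \ref{jensen} to $\rho/\eps$, we find
\begin{align*}
-\frac{\mu(K)}{\eps}\ge-m-\int_Xg\,\omega.
\end{align*}
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof that {\rm (ii)} implies {\rm (i)}]
Let $K\subset X$ be compact and $\eps>0$. We claim that there is a function $\chi\in C_c^\infty(X)$ such that
\begin{align}\label{intrinsic}
\chi<\eps\ \text{ on }X,\qquad\chi<-1\ \text{ on }K,\qquad dd^c\chi>-\eps\omega\ \text{ on }X.
\end{align}

Let $C_0(X)$ be the Banach space of real continuous functions on $X$ vanishing at infinity. In $C_0(X)\times C_0(X)$, consider the vector subspace
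\begin{align*}
V=\{(\chi,dd^c\chi/\omega)\mid\chi\in C_c^\infty(X)\}
\end{align*}
and the non-empty open convex set
\begin{align*}
O=\{(a,b)\mid a<\eps\text{ on }X,\ a<-1\text{ on }K,\ b>-\eps\text{ on }X\}.
\end{align*}
Suppose that they are disjoint. By the theorems of Hahn--Banach and Riesz, there are finite signed measures $\mu$ and $\nu$ on $X$ such that the linear form
\begin{align*}
(a,b)\mapsto\int_Xa\,d\mu-\int_Xb\,d\nu
\end{align*}
vanishes on $V$ and is negative on $O$. The set $O$ is stable when $a$ is decreased or $b$ is increased, so $\mu$ and $\nu$ are positive measures. Since $O$ contains a pair $(a,0)$, we have $\mu\neq0$. The vanishing on $V$ means that the distribution $\nu/\omega$ satisfies $dd^c(\nu/\omega)=\mu$. Therefore $\nu=g\,\omega$ for a subharmonic function $g\ge0$, and $g$ is a weight. This contradicts (ii) and proves the claim.

Extend a solution of (\ref{intrinsic}) to a function $\chi_1\in C_c^\infty(\CC^n)$. Let $q\ge0$ be a function in $C_c^\infty(\CC^n)$ which vanishes on $X$ and equals the squared distance to $X$ near $X\cap\supp\chi_1$. At the points of $X$, the form $dd^cq$ is semi-positive, and its kernel is exactly the tangent line to $X$ at the points of $X\cap\supp\chi_1$. As $dd^c\chi_1+\eps\omega$ is positive on these tangent lines, compactness shows that $\chi_1+Aq$ satisfies the conditions of Proposition \ref{cutoff} for large $A$.
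\end{proof}

\begin{proof}[Proof that {\rm (iii)} implies {\rm (ii)} for transcendental plane curves]
Suppose that $g$ is a weight. Choose a closed coordinate disc $K$ with $\mu(K)>0$, and then $M$ with $M\mu(K)>\int_Xg\,\omega$. Let $\psi$ be given by Lemma \ref{test}. The function $\psi+\phi$ belongs to $\LL(X)$, so by (iii) there is an $\omega$-psh function $\Phi$ on $\PP^2$ which extends $\psi$.

Let $p\in\partial X$. By (C), the curve $X$ has infinite area in every neighborhood of $p$. Since $\psi$ is integrable, it follows that $\limsup_{z\to p}\psi(z)=0$. By upper semicontinuity, $\Phi(p)\ge0$. Lemma \ref{jensen} now gives
\begin{align*}
-M\mu(K)\ge\int_X\psi\,d\mu\ge-\int_Xg\,\omega,
\end{align*}
which contradicts the choice of $M$.
\end{proof}

\begin{obs}
The hypothesis $n=2$ was used only through (C). The three conditions are thus equivalent for every smooth connected curve in $\CC^n$ which has infinite area near each point of $\partial X$.
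\end{obs}

\section{Exponential curves}

Let $\exp:\CC^n\to(\CC^\times)^n$ be the coordinatewise exponential map. Theorem \ref{cone} does not cover every curve of the form $\exp^{-1}(Y)$. For instance, the limit directions of
\begin{align*}
e^x+e^{-x}+e^y+e^{-y}=1
\end{align*}
contain the Hopf circles of both coordinate axes. The conclusion nevertheless remains true.

\begin{theorem}\label{expcurves}
Let $Y$ be a smooth irreducible closed algebraic curve in $(\CC^\times)^n$, and let $X$ be a connected component of $\exp^{-1}(Y)$. Then $X$ is either an affine line or complete pluripolar in $\PP^n$. In both cases, $X$ has the extension property.
\end{theorem}

\subsection{The measure at infinity of a weight}

Let $g$ be a weight on a smooth connected curve $X\subset\CC^n$. Fix a function $\kappa\ge0$ in $C_c^\infty((0,\infty))$ with $m\int_0^\infty s\kappa(s)\,ds=1$, and put $\kappa_N=\kappa(\phi/N)$. For a $(1,1)$-form $\beta$ on $X\cap\{|z|>1\}$ and large $N$, we set
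\begin{align*}
\langle\beta\rangle_N=\frac1{N^2}\int_X\kappa_N\,g\,\beta.
\end{align*}
We have $\langle\omega\rangle_N\to0$, and $\langle\gamma\rangle_N\to1$ by Lemma \ref{moment}. After restricting $N$ to a subsequence, there is thus a probability measure $\sigma$ on $S$, supported in $X_\infty$, such that
\begin{align*}
\langle h\gamma\rangle_N\to\int_Sh\,d\sigma\quad\text{for every continuous function }h\text{ on }S.
\end{align*}

\begin{lemma}\label{average}
Let $f$ be a bounded smooth real function on $X\cap\{|z|>1\}$ such that $df\wedge d^cf\le C(\omega+\gamma)$. Then $\langle dd^cf\rangle_N\to0$.
\end{lemma}

\begin{proof}
The integral $\int_Xg\,dd^c(\kappa_Nf)=\int_X\kappa_Nf\,d\mu$ is bounded. The difference $dd^c(\kappa_Nf)-\kappa_Ndd^cf$ is supported in $\{\phi\le CN\}$ and is bounded in absolute value by $(C/N)(\omega+\gamma)$. By Lemma \ref{moment}, its integral against $g$ is $O(N)$. Hence $\langle dd^cf\rangle_N=O(1/N)$.
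\end{proof}

\begin{coro}\label{invariance}
The measure $\sigma$ is invariant under the rotations $z\mapsto e^{i\theta}z$.
\end{coro}

\begin{proof}
Lemmas \ref{levi} and \ref{average} give $\int_SD^2h\,d\sigma=0$ for every $h\in C^\infty(S)$. By (\ref{primitive}), this implies $\int_Sh\,d\sigma=\int_S\bar h\,d\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{expcurves}}

An affine line has the extension property, as one sees by composing with an affine projection onto it. We may thus assume that $X$ is not a line. By Theorem \ref{curves}, it suffices to show that $X$ carries no weight. Suppose that it does, and let $\sigma$ be as above.

\subsubsection{} Let $P$ be the finite set of punctures of $Y$ in its smooth compactification. Choose a local coordinate $t$ centered at each $p\in P$, and let $X_p\subset X$ be the preimage of a small punctured disc around $p$. There is a vector $v_p\in\ZZ^n$ such that, on $X_p$,
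\begin{align}\label{puncture}
\Re z=v_p\log(1/|t|)+r_p(t),
\end{align}
with $r_p$ harmonic near $t=0$. We have $v_p\ne0$, because $Y$ is closed in $(\CC^\times)^n$. Outside the sets $X_p$, the function $\Re z$ is bounded. Hence the real part of every point of $X_\infty$ belongs to the finite union of half-lines
\begin{align*}
\Sigma=\bigcup_{p\in P}\RR_{\ge0}v_p.
\end{align*}

The real parts of the points of a complex line through the origin form a real vector space. If it is contained in $\Sigma$, it has dimension one. By Corollary \ref{invariance}, the support of $\sigma$ is therefore a finite union of Hopf circles
\begin{align*}
S_v=\{e^{i\theta}v\mid\theta\in\RR\},\qquad v\in\RR^n,\quad|v|=1.
\end{align*}
We fix $v$ with $\sigma(S_v)>0$.

\subsubsection{} The vectors $v_p$ do not all belong to $\RR v$. Otherwise, for every real linear form $\ell$ vanishing at $v$, the function $\ell(\Re z)$ would descend to a bounded harmonic function on $Y$. It would be constant, and $X$ would be a line. We may thus choose $c>0$ so that the function
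\begin{align*}
\Lambda(x)=|x|-c\,\dist(x,\RR v),\qquad x\in\RR^n,
\end{align*}
satisfies $\sum_{p\in P}\Lambda(v_p)=0$. Because of this relation, there is a harmonic function $\eta$ on $Y$ such that $\eta-\Lambda(v_p)\log(1/|t|)$ extends harmonically across each $p\in P$. We regard $\eta$ as a function on $X$.

The vector-valued form $dz$ descends to $Y$. It has no zero, since $Y$ is smooth, and it has a simple pole at each puncture. It follows that
\begin{align*}
|\eta|\le C(1+|z|)\quad\text{and}\quad|d\eta|\le C|dz|\quad\text{on }X.
\end{align*}

Let $a\in C^\infty(S)$ be constant on Hopf circles, equal to $1$ on $S_v$, and equal to $0$ on the rest of $\supp\sigma$. Put
\begin{align*}
f=\frac{a\,\eta}{|z|}\ \text{ on }X\cap\{|z|>1\},\qquad h=\frac{a\,\Lambda(\Re z)}{|z|}\ \text{ on }\CC^n\smallsetminus\{0\}.
\end{align*}
By (\ref{euclid}), the function $f$ satisfies the hypotheses of Lemma \ref{average}. Since $\eta$ is harmonic, we also have
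\begin{align}\label{crude}
\pm(dd^cf+h\gamma)\le C_0(\omega+\gamma)
\end{align}
for some constant $C_0$.

\subsubsection{} We now improve (\ref{crude}) away from the purely imaginary directions. For $p\in P$, choose a real linear form $\ell_p$ with $\ell_p(v_p)=\Lambda(v_p)$, and put
\begin{align*}
h_p=\frac{a\,\ell_p(\Re z)}{|z|}\in C^\infty(S).
\end{align*}
Then $D^2h_p=-h_p$. By (\ref{puncture}), we have $h_p-h=O(1/|z|)$ on $X_p$. Moreover, the function $e_p=\eta-\ell_p(\Re z)$ is bounded and harmonic on $X_p$, with $|de_p|\le C|t|\,|dz|$. As $f-h_p=a\,e_p/|z|$, we obtain
\begin{align*}
\pm dd^c(f-h_p)\le C\left(|t|+|z|^{-1}\right)(\omega+\gamma)\quad\text{on }X_p\cap\{|z|>1\}.
\end{align*}

Fix $\delta>0$ and $\tau>0$. If $z\in X$ tends to infinity with $|\Re z|\ge\delta|z|$, then $z$ eventually lies in one of the sets $X_p$, and $t\to0$. Applying Lemma \ref{levi} to the functions $h_p$, we get
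\begin{align}\label{fine}
\pm(dd^cf+h\gamma)\le\tau\gamma+C\omega\quad\text{if }z\in X,\ |\Re z|\ge\delta|z|\text{ and }|z|\text{ is large}.
\end{align}

We apply $\langle\ \rangle_N$ to $dd^cf+h\gamma$, using (\ref{fine}) where $|\Re z|\ge\delta|z|$ and (\ref{crude}) elsewhere. Since $\langle dd^cf\rangle_N$ and $\langle\omega\rangle_N$ tend to $0$, we find
\begin{align*}
\left|\int_Sh\,d\sigma\right|\le\tau+C_0\,\sigma\left(\{z\in S\mid|\Re z|\le\delta\}\right).
\end{align*}
A Hopf circle contains at most two points with $\Re z=0$, so the last term tends to $0$ with $\delta$, by Corollary \ref{invariance}. Hence $\int_Sh\,d\sigma=0$.

On the other hand, $h(e^{i\theta}v)=|\cos\theta|$, and $h$ vanishes on the rest of $\supp\sigma$. Therefore
\begin{align*}
\int_Sh\,d\sigma=\frac2\pi\,\sigma(S_v)>0.
\end{align*}
This contradiction completes the proof. \qed

\begin{ex}\label{product}
Theorem \ref{expcurves} does not extend to surfaces. The curve $X_0$ of (\ref{demailly}) is the maximal abelian covering of the thrice-punctured sphere. By a theorem of Lyons and McKean \cite{LM84} it is transient, so it carries a non-constant bounded subharmonic function $G$. The surface $X_0\times\CC\subset\CC^3$ is the preimage under $\exp$ of a smooth algebraic surface, and
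\begin{align*}
u(x,y,w)=G(x,y)+\log|w|
\end{align*}
belongs to its Lelong class.

Suppose that $u-\phi$ extends to an $\omega$-psh function $\Phi$ on $\PP^3$. The lines $\{(x,y)\}\times\CC$ all pass through the same point $p\in H$. The restriction of $\Phi$ to the closure of such a line is $\omega$-subharmonic, so that
\begin{align*}
\Phi(p)=\limsup_{w\to\infty}\,(u-\phi)(x,y,w)=G(x,y)
\end{align*}
for every $(x,y)\in X_0$. This is impossible, since $G$ is not constant.
\end{ex}

\end{document}
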